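# Fixed schemes and the Frobenius on the crystalline cohomology of covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\sigma$ be an automorphism of prime order $p$ of a smooth projective curve $X$, with quotient $Y$ and with at least one fixed point. When $p$ is invertible, the finite group $J_X^\sigma/J_Y$ is described by the fixed points of $\sigma$. We prove that this remains true over every base scheme, once the fixed points are replaced by the fixed scheme. In characteristic $p$ we compute the Dieudonné module of this group scheme. It is the first term of the Yakovlev diagram of $H^1_{\rm cris}(X)$, equipped with Frobenius and Verschiebung. As an application we show, for $p\ge5$, that the étale and crystalline cohomology of a curve with good reduction are non-isomorphic Galois modules whenever a point of the special fibre is fixed by $(\mathbb Z/p)^2$.

## 1. Introduction

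Let $k$ be an algebraically closed field of characteristic $p>0$, with ring of Witt vectors $W$. Let a finite group $G$ act faithfully on a smooth projective curve $X$ over $k$. If $G$ has a cyclic $p$-Sylow subgroup, the genus and the ramification data determine the $k[G]$-module $H^1_{dR}(X)$ [8] and the $W[G]$-module $H^1_{\rm cris}(X)$ [7]. The second result is proved by finding the isomorphism class of the Yakovlev diagram of $H^1_{\rm cris}(X)$. The first term of that diagram is the cohomology of a subgroup $C=\langle\sigma\rangle$ of order $p$.

That method identifies neither the elements of the diagram nor the action of Frobenius on them. With Frobenius, the first term is the Dieudonné module of the finite group scheme
$$\Phi:=J_X^\sigma/J_Y,\qquad Y:=X/C,$$
where $J_X$ denotes the Jacobian. For a hyperelliptic involution, $\Phi=J_X[2]$.

When $p$ is invertible, $\Phi$ is generated by differences of fixed points. This classical fact is the basis of explicit descent on cyclic covers [13]. It fails in characteristic $p$, where a curve of large genus may have a single fixed point. For hyperelliptic curves in characteristic $2$, Elkin and Pries [6] computed $J_X[2]$ from an explicit basis of de Rham cohomology. See [2] for other double covers and [3] for unramified $\mathbb Z/p$-covers.

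Our first result extends the classical description to every base, including bases of mixed characteristic. A *ramified $C$-cover* over a scheme $S$ consists of:

- a finite locally free morphism $\pi:X\to Y$ of degree $p$ between smooth projective $S$-curves with geometrically connected fibres;
- an automorphism $\sigma$ of $X$ over $Y$ with $\sigma^p=1$, which on each geometric fibre is non-trivial and has a fixed point.

The fixed scheme $Z:=X^\sigma$ is finite and locally free over $S$. Let $u$ be a local equation of the diagonal copy of $Z$ in $X\times_SZ$, and let $\sigma$ act on the first factor. The units $u/\sigma(u)$ restrict to a well-defined function $\kappa\in\mu_p(Z\times_SZ)$. We view it as a morphism $\kappa:Z\to\operatorname{Res}_{Z/S}\mu_p$ to the Weil restriction.

Let $\Psi$ be the fppf sheaf of $C$-linearized line bundles on $X$, modulo those pulled back from $Y$.

**Theorem 1.1.** *For every ramified $C$-cover over $S$ the following hold.*

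1. *$\Psi$ is a finite locally free group scheme of order $p^{\deg Z}$. It has a filtration with graded pieces $\mu_p$, $\Phi$, $\mathbb Z/p$.*
2. *$\Psi$ is canonically isomorphic to its Cartier dual.*
3. *Restriction to $Z$ is a closed immersion $\Psi\to\operatorname{Res}_{Z/S}\mu_p$. Its image is the smallest closed subgroup scheme through which $\kappa$ factors.*

If $S$ is flat over $\mathbb Z$, it follows that $\Psi$ is the schematic closure of the part of $\operatorname{Res}_{Z/S}\mu_p$ lying over $S[1/p]$. For example, for a smooth hyperelliptic curve over a $2$-adic ring of integers, the finite flat group scheme $J_X[2]$ depends only on the finite scheme of Weierstrass points.

We now return to the field $k$. For $x\in X^C$ let $m_x$ be the ramification jump of $C$ at $x$. For a $C$-module $M$ put
$$\hat H^{-1}(C,M):=\ker(1+\sigma+\dots+\sigma^{p-1})/(\sigma-1)M.$$
This is the group denoted $H^1(C,M)$ in [7]. We write $H^1_{\rm cris}(X)^{ll}$ for the direct summand with slopes in $(0,1)$.

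**Theorem 1.2.** *Let $G$ be any finite group acting faithfully on $X$, and let $C\subset G$ be a subgroup of order $p$ with $X^C\neq\emptyset$. There is a canonical $p$-linear bijection*
$$\bigoplus_{x\in X^C}\mathfrak m_x/\mathfrak m_x^{m_x}\ \xrightarrow{\ \sim\ }\ \hat H^{-1}\big(C,H^1_{\rm cris}(X)^{ll}\big).$$
*It commutes with the normalizer $N_G(C)$, and it carries $a\mapsto a^p$ to the crystalline Frobenius.*

There is no assumption on the Sylow subgroups of $G$. The same computation gives the Verschiebung. For $m\ge1$ prime to $p$, let $\mathbb D_m$ be the Dieudonné module with $k$-basis $e_1,\dots,e_{m-1}$ and
$$Fe_j=e_{pj},\qquad Ve_{m-pj}=e_{m-j}\qquad(1\le j<m/p).$$
The operators $F$ and $V$ kill all other basis vectors. Let $\mathcal G_m$ be the corresponding group scheme.

**Theorem 1.3.** *Let $X\to Y$ be a $\mathbb Z/p$-cover over $k$ with $r\ge1$ branch points and jumps $m_1,\dots,m_r$. Then*
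$$J_X^\sigma/J_Y\cong(\mathbb Z/p\times\mu_p)^{r-1}\times\mathcal G_{m_1}\times\dots\times\mathcal G_{m_r}.$$

For $p=2$ and $Y=\mathbb P^1$ this recovers the theorem of Elkin and Pries. For odd $p$ one cannot replace $\Phi$ by $J_X[p]$, since the jumps do not determine the $a$-number of $X$ even when $Y=\mathbb P^1$ [1].

Comparing the two fibres of a curve in mixed characteristic gives the following.

**Theorem 1.4.** *Let $p\ge5$, and let $\mathcal O$ be a complete discrete valuation ring with residue field $k$ and fraction field $K$ of characteristic $0$. Let $G$ act on a smooth projective curve $\mathcal X/\mathcal O$, faithfully on the special fibre $X$. If the stabilizer of some point of $X$ contains $(\mathbb Z/p)^2$, then*
$$H^1_{\rm cris}(X)\not\cong H^1_{\text{ét}}(\mathcal X_{\overline K},\mathbb Z_p)\otimes_{\mathbb Z_p}W$$
*as $W[G]$-modules.*

The two lattices have the same character. Curves satisfying the hypothesis exist by a theorem of Matignon [12].

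These results fall short of a full version of [7, Theorem 1.1] with Frobenius. For a cyclic group of order $p^n$ with $n\ge2$ we obtain only the graded pieces of a filtration (Proposition 6.1). We do not know whether the jumps determine the Dieudonné module in that case.

The proof of Theorem 1.1 uses the action of $\sigma$ on the Deligne pairing. The proofs of Theorems 1.2 and 1.3 use the Galois cohomology of Witt vectors of a discrete valuation ring. Hesselholt [9] and Hogadi–Pisolkar [10] studied it in degree one, and we need it in degree zero. We compute it with the familiar fact that the multiplicative norm is additive modulo traces.

**Outline of the paper.** Section 2 fixes notation and relates $\Phi$ to group cohomology. Section 3 treats linearized line bundles over an arbitrary base. Section 4 contains the computation with Witt vectors. Theorems 1.1–1.3 are proved in Section 5. Section 6 gives applications, including Theorem 1.4.

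## 2. Notation and preliminaries

We write $\operatorname{Tr}=\sum_{i=0}^{p-1}\sigma^i$, and $N(a)=\prod_{i=0}^{p-1}\sigma^i(a)$ for $a$ in a commutative ring with a $C$-action. Tate cohomology is denoted $\hat H^i$. Thus $\hat H^0(C,M)=M^C/\operatorname{Tr}M$.

We use contravariant Dieudonné theory, so that $H^1_{\rm cris}(X)=\mathbb D(J_X[p^\infty])$. This module is the direct sum of its parts of slope $0$, of slopes in $(0,1)$, and of slope $1$. The sum of the first two parts is canonically $H^1(X,W\mathcal O_X)$, compatibly with $F$ and $V$ [11, II.3].

Let $\sigma$ act on $A=k[[x]]$ with order $p$, and put $B=A^C$. Denote the maximal ideals by $\mathfrak m$, $\mathfrak n$ and the normalized valuations by $v_A$, $v_B$. The jump $m$ is defined by $v_A(\sigma x-x)=m+1$. It is prime to $p$. Put
$$\phi(e):=\Big\lceil\frac{e+(p-1)m}{p}\Big\rceil .$$
We use the following standard facts [14, IV §2 and V §3].

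- **(L1)** If $p\nmid v_A(f)$, then $v_A(\sigma f-f)=v_A(f)+m$.
- **(L2)** $\operatorname{Tr}(\mathfrak m^e)=\mathfrak n^{\phi(e)}$ for $e\ge0$.
- **(L3)** $N:A\to B$ is surjective, and $v_B(Na)=v_A(a)$. Surjectivity uses that $k$ is algebraically closed.
- **(L4)** For some uniformizer $t$ of $B$ the extension is given by $y^p-y=t^{-m}$.

For (L4), write the extension as $y^p-y=f$ with $v_B(f)=-m$, and take $t=f^{-1/m}$.

**Lemma 2.1.** *Let $\pi:X\to Y$ be a ramified $C$-cover over $S$.*

1. *$Z$ is finite, locally free and surjective over $S$.*
2. *$\pi^*:\operatorname{Pic}_Y\to\operatorname{Pic}_X$ is a monomorphism.*
3. *$\Phi$ is finite, locally free and killed by $p$.*
4. *If $S=\operatorname{Spec}k$, then $\mathbb D(\Phi)=\hat H^{-1}(C,H^1_{\rm cris}(X))$. Over an algebraically closed field of characteristic $0$, the Pontryagin dual of $\Phi$ is $\hat H^{-1}(C,H^1_{\text{ét}}(X,\mathbb Z_p))$.*

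*Proof.* (1) The scheme $Z$ is the pullback of the diagonal by $(1,\sigma)$, so it is locally defined by one equation. It contains no fibre and meets every fibre. Hence it is a relative effective Cartier divisor of positive degree.

(2) The quotient $\pi_*\mathcal O_X/\mathcal O_Y$ is locally free, and $\pi$ is a $C$-torsor over a fibrewise dense open subset of $Y$. Hence $(\pi_*\mathcal O_X)^C=\mathcal O_Y$ after any base change.

Suppose that $\pi^*\mathcal N$ is trivial. Then $\sigma$ multiplies a trivializing section by a unit of the base. Restriction to $Z$ shows that this unit is $1$. So the section descends and trivializes $\mathcal N$.

(3) By (2), $J_Y$ is an abelian subscheme of $J_X$. Put $Q=J_X/J_Y$. Its dual is the abelian subscheme $P=\ker(\pi_*:J_X\to J_Y)$. The endomorphism $\sigma-1$ factors as
$$J_X\twoheadrightarrow Q\to P\hookrightarrow J_X, \tag{2.1}$$
and $\Phi$ is the kernel of the middle map. On $Q$ we have $\operatorname{Tr}=0$, while on $\Phi$ we have $\operatorname{Tr}=p$. So $\Phi\subset Q[p]$. Since $Q$ and $P$ have the same dimension, $Q\to P$ is an isogeny.

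(4) Apply $\mathbb D$ to the $p$-divisible groups in (2.1), and put $M=H^1_{\rm cris}(X)$. The image of $\mathbb D(P[p^\infty])$ in $M$ is $(\sigma-1)M$. The submodule $\mathbb D(Q[p^\infty])$ is saturated and has the same rank, so it equals $\ker\operatorname{Tr}$. The quotient of these two modules is $\mathbb D(\Phi)$. The étale case is identical. ∎

## 3. Linearized line bundles

Fix a ramified $C$-cover over $S$. Let $\mathcal P$ be the fppf sheaf associated with the functor of isomorphism classes of $C$-linearized line bundles on $X_T$, for $S$-schemes $T$. Thus $\Psi=\mathcal P/\operatorname{Pic}_Y$.

If $\mathcal L$ is linearized, then $\sigma$ acts on $\mathcal L|_{Z_T}$ by a function $\rho(\mathcal L)\in\mu_p(Z_T)$. This defines a homomorphism
$$\rho:\Psi\to\operatorname{Res}_{Z/S}\mu_p.$$
For $z\in Z(T)$ the bundle $\mathcal O(z)$ is canonically linearized. This defines a morphism $\iota:Z\to\Psi$, and $\rho\circ\iota=\kappa$.

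**Lemma 3.1.** *The sheaf $\Psi$ has a filtration with graded pieces $\mu_p$, $\Phi$, $\mathbb Z/p$. In particular it is a finite locally free group scheme.*

*Proof.* The linearizations of the trivial bundle form the sheaf $\mu_p$. Given an isomorphism $\sigma^*\mathcal L\cong\mathcal L$, its $p$-th iterate is a unit of the base. Dividing by a $p$-th root of this unit gives a linearization, fppf locally. So there is an exact sequence
$$0\to\mu_p\to\mathcal P\to\operatorname{Pic}_X^\sigma\to0.$$
By Lemma 2.1(2), the subsheaves $\mu_p$ and $\operatorname{Pic}_Y$ of $\mathcal P$ meet trivially.

The degree map $\operatorname{Pic}_X^\sigma\to\mathbb Z$ is onto, because of the bundles $\mathcal O(z)$. It has kernel $J_X^\sigma$ and maps $\operatorname{Pic}_Y$ onto $p\mathbb Z$. This gives the filtration. An extension of finite locally free group schemes is again one. ∎

**Proposition 3.2.** *The homomorphism $\rho$ is a closed immersion. On a geometric fibre with $r$ fixed points, the group of points of $\Psi$ is $(\mathbb Z/p)^r$.*

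*Proof.* A finite monomorphism is a closed immersion. A finite group scheme is trivial if its geometric fibres are. So we may assume that $S$ is the spectrum of an algebraically closed field, and check that $\rho$ is injective on points and on tangent vectors.

By Hilbert's Theorem 90, a linearized line bundle has an invariant rational section. It is therefore of the form $\mathcal O(D)$ with $D$ invariant. So the points of $\Psi$ are generated by the classes of $\mathcal O(z)$ for fixed points $z$. Each of these is killed by $p$.

The function $\rho(\mathcal O(z))$ equals $1$ on the components of $Z$ other than that of $z$. At $z$ it equals $x/\sigma x$, where $x$ is a uniformizer. If the characteristic is not $p$, this is a primitive $p$-th root of unity. In characteristic $p$ it is $1+cx^m\in k[x]/(x^{m+1})$ with $c\ne0$, which also has order $p$. This proves the statements about points.

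If the characteristic is not $p$, then $\Psi$ is étale and we are done. Assume that it is $p$. Since $\operatorname{Pic}_Y$ is smooth, a tangent vector of $\Psi$ is represented by a linearized deformation of $\mathcal O_X$ over $k[\varepsilon]$. Such deformations form the middle term of the exact sequence
$$0\to H^1(Y,\mathcal O_Y)\to H^1(X,C;\mathcal O_X)\to\bigoplus_{z\in X^C}H^1(C,\hat{\mathcal O}_{X,z}).$$

Near $z$, the automorphism $\sigma$ multiplies a generator of the bundle by $1+\varepsilon a$, where $a\in A=\hat{\mathcal O}_{X,z}$ and $\operatorname{Tr}a=0$. The class of $a$ is the image in $H^1(C,A)$. Write $a=\sigma f-f$ with $f\in\operatorname{Frac}A$. After subtracting from $f$ an element of $\operatorname{Frac}B$, either $f\in A$, or $v_A(f)$ is negative and prime to $p$.

In the second case $v_A(a)<m$ by (L1), so $1+\varepsilon a\ne1$ on $Z$. A tangent vector killed by $\rho$ therefore has trivial local classes. Hence it comes from $Y$. ∎

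We recall the Deligne pairing [4, §1.3]. To line bundles $\mathcal L,\mathcal L'$ on $X_T$ it attaches a line bundle $\langle\mathcal L,\mathcal L'\rangle$ on $T$. It is symmetric, bimultiplicative, and compatible with base change and with isomorphisms of the triple $(X_T,\mathcal L,\mathcal L')$. For a relative effective Cartier divisor $D$ there is a canonical isomorphism
$$\langle\mathcal L,\mathcal O(D)\rangle\cong\operatorname{Nm}_{D/T}(\mathcal L|_D). \tag{3.1}$$

If both bundles are linearized, $\sigma$ acts on $\langle\mathcal L,\mathcal L'\rangle$ by some $\beta(\mathcal L,\mathcal L')\in\mu_p(T)$. This defines a symmetric bimultiplicative pairing on $\mathcal P$.

**Proposition 3.3.** *The pairing $\beta$ induces an isomorphism $\Psi\to\Psi^\vee$. The only closed subgroup scheme of $\Psi$ through which $\iota$ factors is $\Psi$.*

*Proof.* Let $y\in Y(T)$ avoid the branch locus, and put $D=\pi^*y$. Then $D$ is a $C$-torsor over $T$. So $\mathcal L|_D$ has, locally on $T$, an invariant generator. Its norm is invariant, and (3.1) gives $\beta(\mathcal L,\mathcal O(D))=1$. The bundles $\mathcal O(y)$ generate $\operatorname{Pic}_Y$ fppf locally. Hence $\beta$ descends to $\Psi$.

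Applying (3.1) to $z\in Z(T)$ gives $\beta(\mathcal L,\mathcal O(z))=\rho(\mathcal L)(z)$. In other words, $\rho$ is the composite
$$\Psi\xrightarrow{\ \beta\ }\Psi^\vee\xrightarrow{\ \iota^*\ }\operatorname{Res}_{Z/S}\mathbb G_m .$$
By Proposition 3.2 the first arrow is a closed immersion. Its source and target have the same order, so it is an isomorphism. Consequently $\iota^*$ is a monomorphism.

Suppose that on a geometric fibre $\iota$ factors through a subgroup scheme $H\subset\Psi_s$. Then $(\Psi_s/H)^\vee\subset\ker\iota^*$, so $H=\Psi_s$.

Now extend $\iota$ to $Z\sqcup S$ by the zero section, and consider the sum maps $(Z\sqcup S)^n\to\Psi$. On the fibre at $s$ their schematic images increase with $n$. They stabilize at a closed submonoid, which is a subgroup scheme because $\Psi_s$ is killed by $p$. So they stabilize at $\Psi_s$.

Thus, for large $n$, the map of locally free modules $\mathcal O_\Psi\to\mathcal O_{(Z\sqcup S)^n}$ is injective on the fibre at $s$. It is then injective in a neighbourhood of $s$. Its kernel contains the ideal of any closed subgroup scheme through which $\iota$ factors, so that ideal is zero. ∎

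## 4. Witt vectors at a fixed point

In this section the base is $k$. For a ring $A$ with a $C$-action put
$$R(A):=\hat H^0(C,W(A))=W(A^C)/\operatorname{Tr}W(A).$$
If $A$ is a $k$-algebra, then so is $R(A)$, and it carries the operators $F$ and $V$.

**Proposition 4.1.** *Let $X\to Y$ be a ramified $C$-cover over $k$, and put $A_x=\hat{\mathcal O}_{X,x}$. There is a canonical isomorphism, compatible with $F$ and $V$,*
$$\hat H^{-1}\big(C,H^1(X,W\mathcal O_X)\big)\cong\Big(\bigoplus_{x\in X^C}R(A_x)\Big)\Big/k ,$$
*where $k$ is embedded diagonally.*

*Proof.* The curve $X\setminus X^C$ is affine. Let $E$ be its coordinate ring, and let $L_x=\operatorname{Frac}A_x$. For each $n$ we have an exact sequence
$$0\to W_n(k)\to W_n(E)\oplus\bigoplus_xW_n(A_x)\to\bigoplus_xW_n(L_x)\to H^1(X,W_n\mathcal O_X)\to0 .$$
For $n=1$ this is the usual description of $H^1(X,\mathcal O_X)$ by principal parts. The general case follows by filtering by powers of $V$. All transition maps are surjective, so the sequence stays exact in the limit over $n$.

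The group $C$ acts freely on $\operatorname{Spec}E$, so some $a\in E$ has trace $1$. The trace of the Teichmüller representative $[a]$ is then a unit of $W(E^C)$. So $R(E)=0$. All Tate cohomology groups of $W(E)$ are $R(E)$-modules, hence vanish. The same holds for $W(L_x)$.

The inclusion $W\to W(A_x)$ has a $C$-equivariant retraction, given by the residue map. Splitting the four-term sequence into two short exact sequences now gives the result, since $\hat H^0(C,W)=k$. ∎

For the rest of this section let $A=k[[x]]$ have jump $m$, and put $R=R(A)$.

**Lemma 4.2.** *We have $\dim_kR=m$, and $V$ is nilpotent on $R$.*

*Proof.* By (L4), $A$ is the completed local ring at the unique fixed point of the curve $y^p-y=t^{-m}$. This curve has genus $(p-1)(m-1)/2$. It has $p$-rank $0$ by the Deuring–Shafarevich formula. So $M=H^1(W\mathcal O)$ is all of its crystalline $H^1$, and $V$ is topologically nilpotent on $M$.

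The quotient curve is $\mathbb P^1$, so $\operatorname{Tr}M=0$. Thus $M$ is a free module of rank $m-1$ over the discrete valuation ring $W[\zeta_p]$. Hence $\hat H^{-1}(C,M)=M/(\sigma-1)M$ has dimension $m-1$. By Proposition 4.1 this space is $R/k$. Finally, $V=0$ on $k=W/p$. ∎

**Lemma 4.3.** *The map $\nu:A\to R$, $a\mapsto[Na]$, is a $p$-linear ring homomorphism, and $\nu(\mathfrak m^m)=0$.*

*Proof.* The norm $N:W(A)\to R$ is multiplicative. It is also additive, because the mixed terms in $\prod_i(\sigma^iw+\sigma^iw')$ form free $C$-orbits. It kills $VW(A)$, since $N(Vw)=p^{p-1}V(Nw)$. So it factors through $W(A)/VW(A)=A$, and the induced map is $\nu$.

On constants $\nu(c)=c^p$. Since $\nu(\sigma x)=\nu(x)$, the kernel contains $\mathfrak m^{m+1}$. So $\nu(x)$ is a nilpotent element of an algebra of dimension $m$, and $\nu(x)^m=0$. ∎

Put $R^e:=\nu(\mathfrak m^e)$. By (L3), for $b\in B$ the class of $[b]$ generates $R^{v_B(b)}$ modulo $R^{v_B(b)+1}$.

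**Lemma 4.4.** *For $e\ge1$ we have $V(R^e)\subset R^{\phi(e)}$. If $e<m$, there is $c\in B$ with $v_B(c)=e$ and*
$$V[c]\equiv-[\operatorname{Tr}(x^e)]\pmod{R^{\phi(e+1)}}. \tag{4.1}$$

*Proof.* We use descending induction on $e$. For $e\ge m$ we have $R^e=0$.

Let $1\le e<m$. Then $\phi(e+1)\ge e+1$. So the induction hypothesis gives
$$V^i(R^{e+1})\subset R^{\phi(e+1)}\quad\text{for all }i\ge1. \tag{4.2}$$

Put $a=x^e$ and $a_l=\sigma^l(a)$. Write
$$\operatorname{Tr}[a]=\sum_{i\ge0}V^i[c_i],\qquad c_i\in B.$$
Here $c_i$ is a homogeneous integral polynomial of degree $p^i$ in the $a_l$. The first two are
$$c_0=\operatorname{Tr}a,\qquad c_1=\frac1p\Big(\sum_la_l^p-\big(\sum_la_l\big)^p\Big).$$

Since $a_l\equiv a\pmod{\mathfrak m^{e+1}}$, we get $c_1\equiv(1-p^{p-1})a^p=a^p\pmod{\mathfrak m^{pe+1}}$. Thus $v_B(c_1)=e$. For $i\ge2$, homogeneity gives $v_B(c_i)\ge p^{i-1}e\ge e+1$.

The image of $\operatorname{Tr}[a]$ in $R$ is zero. The tail of the sum vanishes in $R$, because $V$ is nilpotent. So (4.2) gives (4.1) with $c=c_1$.

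By (L2), $[\operatorname{Tr}a]\in R^{\phi(e)}$. Since $R^e=k[c_1]+R^{e+1}$, we obtain $V(R^e)\subset R^{\phi(e)}$. ∎

**Proposition 4.5.** *The map $\nu$ induces a ring isomorphism $A/\mathfrak m^m\to R$, which carries $a\mapsto a^p$ to $F$. As a Dieudonné module, $R^1\cong\mathbb D_m$.*

*Proof.* By Lemma 4.4 the subring $\nu(A)=k+R^1$ is stable under $V$. By (L3) it contains $[b]$ for every $b\in B$. Every element of $R$ is a finite sum of terms $V^i[b]$. So $\nu$ is onto, and Lemma 4.2 shows that its kernel is exactly $\mathfrak m^m$. Moreover $F[Na]=[N(a^p)]$.

Choose $t$ as in (L4), and put $e_i=[t^i]$. Then $e_1,\dots,e_{m-1}$ is a basis of $R^1$. We have $Fe_i=e_{pi}$, where $e_j=0$ for $j\ge m$.

Let $\zeta\in k$ be a primitive $m$-th root of unity. The automorphism $(t,y)\mapsto(\zeta t,y)$ commutes with $\sigma$. It acts linearly on $R$, commutes with $V$, and multiplies $e_i$ by $\zeta^i$. These eigenvalues are distinct. Hence $Ve_i$ is a multiple of $e_j$, where $0<j<m$ and $pj\equiv i\pmod m$.

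Suppose that $Ve_i\ne0$. Lemma 4.4 gives $j\ge\phi(i)$, so $i+(p-1)m\le pj<pm$. This forces $pj=i+(p-1)m$. In particular $i\equiv m\pmod p$.

Conversely, let $i\equiv m\pmod p$ with $0<i<m$. Then $\phi(i+1)=\phi(i)+1\le m$. By (L2), $v_B(\operatorname{Tr}x^i)=\phi(i)$. So (4.1) and (4.2) show that $Ve_i\ne0$.

We have now found the formulas defining $\mathbb D_m$, up to non-zero constants. Identify the indices with the non-zero residues modulo $m$. Each index $j$ is linked to $pj$ by at most one formula: by $F$ if $j<m/p$, and by $V$ if $j>m-m/p$.

Replacing $e_j$ by $\lambda_je_j$ makes all constants equal to $1$, provided that $\lambda_{pj}=\gamma_j\lambda_j^p$ for certain given $\gamma_j\in k^\times$. On an orbit of length $f$ of multiplication by $p$, these equations reduce to a single equation $\lambda=\gamma\lambda^{p^f}$. It has a solution in $k^\times$. ∎

## 5. Proofs of Theorems 1.1, 1.2 and 1.3

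*Proof of Theorem 1.2.* Propositions 4.1 and 4.5 give a $p$-linear bijection
$$\Big(\bigoplus_{x\in X^C}\mathcal O_{X,x}/\mathfrak m_x^{m_x}\Big)\Big/k\ \xrightarrow{\ \sim\ }\ \hat H^{-1}\big(C,H^1(X,W\mathcal O_X)\big), \tag{5.1}$$
which carries the $p$-th power map to $F$. Its construction involves no choice of coordinate or of a generator of $C$. So it commutes with $N_G(C)$.

Take the part of each side on which $F$ is nilpotent. On the left it is $\bigoplus_x\mathfrak m_x/\mathfrak m_x^{m_x}$. On the right it is $\hat H^{-1}(C,H^1_{\rm cris}(X)^{ll})$. ∎

*Proof of Theorem 1.3.* The group scheme $\Phi$ is killed by $p$. It is the product of its étale, multiplicative and local-local parts. By Lemma 2.1(4) and Propositions 4.1 and 4.5, the last part has Dieudonné module $\bigoplus_i\mathbb D_{m_i}$.

By Proposition 3.2 the étale part of $\Psi$ has order $p^r$. By Proposition 3.3 so has its multiplicative part. By Lemma 3.1 the corresponding parts of $\Phi$ both have order $p^{r-1}$. They are therefore $(\mathbb Z/p)^{r-1}$ and $\mu_p^{r-1}$. ∎

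*Proof of Theorem 1.1.* After Lemma 3.1 and Propositions 3.2 and 3.3, it remains to find the order of $\Psi$. This can be done on a geometric fibre.

If the characteristic is not $p$, then $Z$ and $\Psi$ are étale, and the order is $p^{\deg Z}$ by Proposition 3.2. In characteristic $p$, Theorem 1.3 shows that the order is $p^s$ with
$$s=2r+\sum_i(m_i-1)=\sum_i(m_i+1)=\deg Z.\qquad∎$$

## 6. Applications

### 6.1. Cyclic groups of higher order

Let $C_n$ be cyclic of order $p^n$, and let $C_i$ be its subgroup of order $p^i$. Assume that $C_n$ acts faithfully on $X/k$ and fixes a point. Put $M_i=H^1_{\rm cris}(X/C_i)$.

**Proposition 6.1.** *The Dieudonné module $\hat H^{-1}(C_n,M_0)$ has a filtration whose graded pieces are the $C_n$-coinvariants of*
$$\hat H^{-1}(C_{i+1}/C_i,\,M_i),\qquad 0\le i<n.$$

Theorem 1.2, applied to $X/C_i$, describes the local-local parts of these modules together with their $C_n$-action.

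*Proof.* The trace $M_0\to M_1$ is onto [7, Lemma 6.1]. This gives an exact sequence of Dieudonné modules
$$0\to\hat H^{-1}(C_1,M_0)\to(M_0)_{C_1}\to M_1\to0.$$
By periodicity and [7, Proposition 6.3(1)], we have $H_1(C_n/C_1,M_1)\cong H^2(C_n/C_1,M_1)=0$. So the sequence stays exact after taking coinvariants.

Its left term is torsion, so it also stays exact after passing to torsion submodules. The torsion submodule of the coinvariants of a lattice is $\hat H^{-1}$. We obtain
$$0\to\hat H^{-1}(C_1,M_0)_{C_n}\to\hat H^{-1}(C_n,M_0)\to\hat H^{-1}(C_n/C_1,M_1)\to0,$$
and conclude by induction on $n$. ∎

### 6.2. The $p$-torsion of the Jacobian

**Corollary 6.2.** *In the setting of Theorem 1.3, assume that $Y$ is ordinary. Then the local-local part of $J_X[p]$ has a filtration with $p-1$ graded pieces, each isomorphic to $\prod_i\mathcal G_{m_i}$.*

*Proof.* Put $M=H^1_{\rm cris}(X)^{ll}$. The operator $\operatorname{Tr}$ factors through $H^1_{\rm cris}(Y)$, so it kills $M$. Hence $M$ is free over $W[\zeta_p]$, and $pM=(\sigma-1)^{p-1}M$. Each quotient $(\sigma-1)^iM/(\sigma-1)^{i+1}M$ is isomorphic as a Dieudonné module to $M/(\sigma-1)M=\hat H^{-1}(C,M)$. ∎

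### 6.3. Proof of Theorem 1.4

Let $E\cong(\mathbb Z/p)^2$ fix $x\in X$. Choose a subgroup $C\subset E$ of order $p$ whose jump $m$ at $x$ is as small as possible, and write $E=C\times C'$. For a $W[E]$-lattice $M$ put
$$h(M):=\dim_k\hat H^0\big(C',\hat H^{-1}(C,M)\big).$$
We show that $h$ takes different values on the two lattices.

The quotient $\mathcal X/C$ is a smooth curve [5], so $\mathcal X\to\mathcal X/C$ is a ramified $C$-cover over $\mathcal O$. Let $\Sigma$ be the set of fixed points of $C$ on $\mathcal X_{\overline K}$. Stabilizers in characteristic $0$ are cyclic, so $C'$ acts freely on $\Sigma$.

By Theorem 1.1, $\Psi(\overline K)=\mu_p(\overline K)^\Sigma$. This is a free $\mathbb F_p[C']$-module. The module $\Phi(\overline K)$ is obtained from it by removing a submodule and a quotient, each of dimension one. So the Tate cohomology groups of $\Phi(\overline K)$ and of its dual have dimension at most $2$. By Lemma 2.1(4),
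$$h\big(H^1_{\text{ét}}(\mathcal X_{\overline K},\mathbb Z_p)\otimes W\big)\le2 .$$

The fixed scheme of $C$ is flat over $\mathcal O$, so exactly $m+1$ points of $\Sigma$ specialize to $x$. They are permuted freely by $C'$. Hence $p\mid m+1$, and $m-1\ge p-2\ge3$.

By the choice of $C$, the group $C'$ acts trivially on $\mathfrak m_x/\mathfrak m_x^m$. By Theorem 1.2, the $k[C']$-module $\hat H^{-1}(C,H^1_{\rm cris}(X))$ therefore has a trivial direct summand of dimension $m-1$. Thus
$$h\big(H^1_{\rm cris}(X)\big)\ge m-1\ge3,$$
and the two lattices are not isomorphic. ∎
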